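\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\cS}{\mathcal S}

\title{The Exact Locality Gap of Planar Local Search\\ with Five, Six and Seven Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard analysis of local search for geometric covering and packing reduces to a local version of Hall's theorem. A planar bipartite graph has classes $B$ and $R$, and every set of at most $k$ vertices of $B$ has at least as many neighbours as members. How large can $|B|/|R|$ be? The supremum $c_k$ was known for two values of $k$: $c_3=8$, by Bus, Garg, Mustafa and Ray, and $c_4=4$, by Antunes, Mathieu and Mustafa.

We settle the next three cases:
\[
c_5=\tfrac{16}{5},\qquad c_6=\tfrac{11}{4},\qquad c_7=\tfrac52 .
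\]
The upper bounds follow by discharging on a weighted plane map, and the lower bounds come from periodic triangulations. Consequently, these numbers are the exact worst-case ratios of local search with five, six and seven swaps for set cover, dominating set and independent set, both for disks and for pseudodisks.
\end{abstract}

\section{Introduction}

\subsection{Problems Studied}
Let $G$ be a finite simple planar bipartite graph with classes $B$ and $R$. Call $G$ \emph{$k$-expanding} if
\[
|N(X)|\ge |X|\qquad\text{for every }X\subseteq B\text{ with }|X|\le k,
\]
where $N(X)$ is the set of neighbours of $X$. Define $c_k$ as the supremum of $|B|/|R|$ over all such graphs. If the condition held for sets of every size, we would have $|B|\le|R|$. Thus $c_k$ measures the loss from checking Hall's condition on small sets only. The graphs $K_{2,t}$ show that $c_2=\infty$. The problem is to determine $c_k$ for $k\ge3$.

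\subsection{Local Search}
Local search with $k$ swaps improves a solution by exchanging at most $k$ of its elements at a time. For many problems in the plane, a locally optimal solution and an optimal one are joined by a planar exchange graph, and local optimality makes this graph $k$-expanding. The approximation ratio is then at most $c_k$. A single improvement takes $n^{O(k)}$ time to find, so the small values of $k$ are the ones that can be run. For these values the general separator bound gives little information.

\subsection{Our Results}
We determine the first three unknown values of $c_k$.

\begin{theorem}\label{thm:main}
We have $c_5=16/5$, $c_6=11/4$ and $c_7=5/2$. Moreover, for $k\in\{5,6,7\}$, every $k$-expanding planar bipartite graph with $|R|\ge4$ satisfies $|B|\le c_k(|R|-2)$.
\end{theorem}

It follows that every such graph has a matching with at least $|B|/c_k$ edges. Indeed, let $C$ be a minimum vertex cover. The subgraph on $B\setminus C$ and $R\cap C$ is $k$-expanding, so $|B|\le c_k|C|$, and K\H{o}nig's theorem applies.

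\begin{theorem}\label{thm:ls}
Let $k\in\{5,6,7\}$. Local search with $k$ swaps approximates the following problems within a factor $c_k$: set cover, hitting set and dominating set for non-piercing regions, and independent set for pseudodisks. For set cover, dominating set and independent set, no smaller factor holds for all local optima, even when the regions are disks.
\end{theorem}

\subsection{Related Works}
\textbf{Large $k$.} Mustafa and Ray~\cite{MR} and Chan and Har-Peled~\cite{CH} introduced the analysis of local search by planar exchange graphs. With Frederickson's form of the separator theorem~\cite{F}, it gives $c_k=1+O(1/\sqrt k)$. Jartoux and Mustafa~\cite{JM} showed that this order is tight. Raman and Ray~\cite{RR} constructed the required planar graphs for all non-piercing regions.

\textbf{Small $k$.} Bus, Garg, Mustafa and Ray~\cite{BGMR} proved $c_3=8$. Antunes, Mathieu and Mustafa~\cite{AMM} proved $c_4=4$ and left the larger values open. To our knowledge, the best upper bound for $k=5,6,7$ was the value $4$ inherited from $k=4$.

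The passage from local optimality to expansion comes from these papers. So does the idea of viewing the vertices of $B$ as edges and faces of a plane graph on $R$. Discharging is a classical technique. Our contributions are the load inequality of Section~\ref{sec:tools}, the discharging rules built on it, and the extremal examples.

\subsection{Organization}
Section~\ref{sec:alg} derives Theorem~\ref{thm:ls} from Theorem~\ref{thm:main}. Section~\ref{sec:tools} develops the tools shared by the upper bounds, which are proved in Sections~\ref{sec:five}, \ref{sec:six} and~\ref{sec:seven}. Section~\ref{sec:lower} gives the matching examples.

\subsection{Notation and Preliminaries}
A family of regions is \emph{non-piercing} if $\alpha\setminus\beta$ is connected for any two members $\alpha,\beta$. A family of Jordan regions consists of \emph{pseudodisks} if any two boundaries cross at most twice. Such families are non-piercing. We make the usual general-position assumptions when quoting results about these families.

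A set $U\subseteq R$ \emph{spans} a vertex $b\in B$ if $N(b)\subseteq U$.

\begin{observation}\label{obs}
The graph $G$ is $k$-expanding if and only if every $U\subseteq R$ with $|U|\le k-1$ spans at most $|U|$ vertices of $B$.
\end{observation}

\begin{proof}
If $|N(X)|<|X|\le k$, then $U=N(X)$ spans too many vertices. Conversely, if $|U|\le k-1$ and $U$ spans more than $|U|$ vertices, then any $|U|+1$ of them violate the expansion condition.
\end{proof}

\section{Local-Search Algorithm}\label{sec:alg}
For a minimization problem, start from any feasible set $A$. While there are $X\subseteq A$ and $Y$ with $|Y|<|X|\le k$ such that $(A\setminus X)\cup Y$ is feasible, replace $A$ by this set. For a maximization problem, require $|X|<|Y|\le k$ instead. A solution that admits no such step is \emph{$k$-locally optimal}.

\subsection{Analysis of Approximation}
We use three published facts.
\begin{itemize}
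\item If $\mathcal A$ and $\mathcal B$ are two finite families, each non-piercing, then there is a planar graph on $\mathcal A$ in which the members meeting any given region of $\mathcal B$ induce a connected subgraph~\cite{RR}.
\item The bipartite intersection graph between two independent sets in a family of pseudodisks is planar~\cite{CH}.
\item Every planar graph is the tangency graph of a family of disks with disjoint interiors~\cite{K}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:ls}, given Theorem~\ref{thm:main}]
The three covering problems ask for the fewest members of a family $\mathcal A$ such that each member of a family $\mathcal B$ meets one of them. Here points are treated as very small disks. Let $A$ be $k$-locally optimal, let $O$ be optimal, and put $B=A\setminus O$ and $R=O\setminus A$. Take the planar graph of~\cite{RR} on $B\cup R$, and keep only the edges between $B$ and $R$.

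A member of $\mathcal B$ that meets no region of $A\cap O$ meets a region of $B$ and a region of $R$. By connectivity, it meets both ends of some retained edge. Hence $(A\setminus X)\cup N(X)$ is feasible for every $X\subseteq B$. The graph is therefore $k$-expanding, and $|A|\le c_k|O|$.

For independent set, put $B=O\setminus A$ and $R=A\setminus O$, and use their intersection graph. The set $(A\setminus N(X))\cup X$ is independent for every $X\subseteq B$. So this graph is $k$-expanding, and $|O|\le c_k|A|$.

For tightness, take a $k$-expanding planar graph without isolated vertices whose ratio $|B|/|R|$ is close to $c_k$. Represent it by tangent closed disks, and identify vertices with disks. In an improving step we may assume $X\cap Y=\emptyset$.

\emph{Set cover.} Let the points be the points of tangency. Both $B$ and $R$ are covers. Removing $X\subseteq B$ forces the insertion of $N(X)$, so $B$ is $k$-locally optimal.

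\emph{Dominating set.} For each edge $br$, add a small disk around the point of tangency that meets only $b$ and $r$. Both $B$ and $R$ dominate. Suppose that $X\subseteq B$ is removed. For each $r\in N(X)$, we must insert $r$ or a small disk at $r$. These insertions are distinct for distinct $r$, so $B$ is $k$-locally optimal.

\emph{Independent set.} Both $B$ and $R$ are independent. Inserting $Y\subseteq B$ into $R$ forces the removal of $N(Y)$, so $R$ is $k$-locally optimal.
\end{proof}

\section{Tools for Counting in Weighted Plane Maps}\label{sec:tools}
Fix $k\in\{5,6,7\}$ and a $k$-expanding planar graph $G$, and put $n=|R|$. If $n\le k-1$, Observation~\ref{obs} gives $|B|\le n$. This is at most $2(n-2)$ when $n\ge4$. For the upper bounds we may therefore assume that $n\ge k$ and $|B|\ge2$.

\begin{lemma}\label{lem:map}
There is a connected loopless plane multigraph $\Gamma=(R,E)$, with face set $F$ and weights $w\colon E\to\mathbb Z_{\ge0}$, that has the following properties.
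\begin{enumerate}
\item[(i)] Every face is bounded by a cycle of length at least three.
\item[(ii)] $|B|=|F|+w(E)$.
\item[(iii)] If $U\subseteq R$ and $|U|\le k-1$, then the number of faces with all vertices in $U$, plus the weight of the edges with both ends in $U$, is at most $|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding edges between $B$ and $R$ preserves expansion, so add them for as long as the graph stays simple and plane. Both classes have at least two vertices. It is standard that the result is then a quadrangulation, that is, every face is bounded by a $4$-cycle.

In each face, join the two vertices of $R$ by an edge of weight zero. Then delete $B$. The faces of the resulting multigraph correspond to the vertices $b\in B$, and the face of $b$ is bounded by a cycle through $N(b)$.

Whenever a face has only two sides $e,e'$, collapse it to one edge of weight $w(e)+w(e')+1$. Since $n\ge3$, no other face contains both $e$ and $e'$, so the other faces remain cycles of the same length. At the end, each vertex of $B$ corresponds to a face or to one unit of weight. This proves (i) and (ii), and (iii) is Observation~\ref{obs}.
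\end{proof}

The \emph{sides} of a face $f$ are its boundary edges. Write $d(f)$ for their number and $s(f)$ for their total weight. A face is a \emph{triangle} if $d(f)=3$ and is \emph{long} otherwise. Every edge lies on two distinct faces. Two faces may share several sides, but a triangle shares at most two with a long face.

By (iii), every edge has weight at most $2$. We call it \emph{empty}, \emph{single} or \emph{double} according as its weight is $0$, $1$ or $2$, and \emph{weighted} if it is not empty. A triangle has $s\le2$. It is \emph{light} if $s=0$ and \emph{heavy} otherwise. Listing the weights of the sides, a heavy triangle has type $100$, $110$ or $200$.

\begin{lemma}\label{lem:sides}
If $1\le j\le\min\{d(f)-1,k-2\}$, then any $j$ consecutive sides of $f$ have weight at most $j+1$. Hence $s(f)\le d(f)(j+1)/j$.
\end{lemma}

\begin{proof}
These sides form a path on $j+1\le k-1$ vertices. Apply Lemma~\ref{lem:map}(iii), and sum over the $d(f)$ positions of the path.
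\end{proof}

A \emph{patch} is a nonempty set $\cS$ of faces that is connected through shared sides. Let $w(\cS)$ be the total weight of the edges on these faces, each counted once. Let $i(\cS)$ be the number of edges with both faces in $\cS$, and put $\rho(\cS)=i(\cS)-|\cS|+1\ge0$. The \emph{size} and the \emph{load} of $\cS$ are
\[
\nu(\cS)=2+\sum_{f\in\cS}\bigl(d(f)-2\bigr),\qquad
x(\cS)=w(\cS)+\rho(\cS)-\sum_{f\in\cS}\bigl(d(f)-3\bigr).
\]

\begin{lemma}[Load inequality]\label{lem:load}
Every patch of size at most $k-1$ has load at most $2$. In particular, $s(f)\le d(f)-1$ whenever $d(f)\le k-1$.
\end{lemma}

\begin{proof}
Let $H$ be the union of the boundaries of the faces in $\cS$. Adding the faces one at a time shows that $H$ is connected and has at most $\nu(\cS)<n$ vertices. So $\cS\ne F$, and $H$ has at least $|\cS|+1$ faces. It has $\sum_{f\in\cS}d(f)-i(\cS)$ edges. Euler's formula now gives $|V(H)|\le\nu(\cS)-\rho(\cS)$. By Lemma~\ref{lem:map}(iii),
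\[
|\cS|+w(\cS)\le\nu(\cS)-\rho(\cS),
\]
which says that $x(\cS)\le2$.
\end{proof}

The following consequence of the definition will be used repeatedly.

\begin{observation}\label{obs:inc}
Attach a triangle $f\notin\cS$ to a patch $\cS$ along a side $e$. Each other side $e'$ of $f$ raises the load by $1$ if it is a side of a face in $\cS$, and by $w(e')$ otherwise. In particular, each weighted side other than $e$ raises the load by at least $1$.
\end{observation}

\begin{lemma}\label{lem:tri}
\begin{enumerate}
\item[(a)] If triangles $f$ and $g$ share a side $e$, then $s(f)+s(g)-w(e)\le2$. In particular, $s(g)=2$ implies $s(f)=w(e)$.
\item[(b)] Let $k\ge6$, and let $e_1,e_2$ be distinct sides of a triangle $g$. Suppose that the faces $f_1,f_2$ across them are triangles, possibly equal. Then
\[
s(g)+\bigl(s(f_1)-w(e_1)\bigr)+\bigl(s(f_2)-w(e_2)\bigr)\le2 .
\]
\item[(c)] Let $k\ge6$, and let $g$ have type $100$. At most one empty side of $g$ has a heavy triangle across it. Neither does if a triangle of type $110$ lies across the single side of $g$.
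\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cS$ be $\{f,g\}$ in (a) and $\{g,f_1,f_2\}$ in (b). Lemma~\ref{lem:load} gives $w(\cS)\le2-\rho(\cS)$. If $\rho=0$, the left side of the inequality equals $w(\cS)$. If $\rho=1$, it counts no edge more than twice, and $w(\cS)\le1$. If $\rho\ge2$, it is zero. Part (c) follows from (b).
\end{proof}

For a constant $c$, give each face the \emph{charge}
\[
\mu(f)=1+\frac{s(f)}2-\frac c2\bigl(d(f)-2\bigr).
\]
Euler's formula gives $\sum_f(d(f)-2)=2n-4$, and so
\begin{equation}\label{eq:total}
\sum_{f\in F}\mu(f)=|B|-c(n-2).
\end{equation}
To prove an upper bound, we move charge across sides until no face has positive charge. Only triangles will send charge. For a long face under discussion, $d$ and $s$ denote its length and weight, and $u_1$ and $u_2$ count its single and double sides. Thus $s=u_1+2u_2$.

\section{The Upper Bound for Five Swaps}\label{sec:five}
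\begin{lemma}\label{lem:five}
If $k=5$, then $|B|\le\frac{16}5(n-2)$.
\end{lemma}

\begin{proof}
Take $c=16/5$ and multiply all charges by $10$. A face starts with $5s-16d+42$. For triangles with $s=0,1,2$ this is $-6,-1,4$. There is one rule:
\begin{quote}
A triangle with $s=2$ sends $2-w(e)$ across each side $e$.
\end{quote}
Such a triangle sends $4$ in total. By Lemma~\ref{lem:tri}(a), a triangle $f$ receives across $e$ only if $s(f)=w(e)$. Hence triangles with $s=0,1,2$ receive at most $6,1,0$, respectively, and none ends with positive charge.

A long face receives at most $2d-s$, and so ends with at most $42-14d+4s$. If $d=4$, then $s\le3$ by Lemma~\ref{lem:load}, and this value is negative. If $d\ge5$, then $s\le\lfloor 3d/2\rfloor$ by Lemma~\ref{lem:sides}. The value is then at most $0$ for $d=5$, and at most $42-8d<0$ for $d\ge6$. Now apply~\eqref{eq:total}.
\end{proof}

\section{The Upper Bound for Six Swaps}\label{sec:six}
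\begin{lemma}\label{lem:six}
If $k=6$, then $|B|\le\frac{11}4(n-2)$.
\end{lemma}

\begin{proof}
Take $c=11/4$ and multiply all charges by $8$. A face starts with $4s-11d+30$. For triangles with $s=0,1,2$ this is $-3,1,5$. The rules are as follows.
\begin{enumerate}
\item[(S1)] A triangle of type $100$ sends $1$ across each empty side that does not have a heavy triangle across it.
\item[(S2)] A triangle with $s=2$ sends $3$ across each empty side and $1$ across each single side.
\end{enumerate}

\emph{Triangles.} A triangle with $s=2$ sends at least $5$, and it receives nothing by Lemma~\ref{lem:tri}(a).

A triangle of type $100$ can receive only one unit, across its single side, from a triangle of type $110$. By Lemma~\ref{lem:tri}(c), it sends $2$ if this happens, and it sends at least $1$ in any case.

For a light triangle, Lemma~\ref{lem:tri}(b) shows that the triangles across any two of its sides have values of $s$ summing to at most $2$. So it receives either $3$ across one side and nothing else, or at most $1$ across each side. Thus no triangle ends with positive charge.

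\emph{Long faces.} A long face $q$ receives at most $3$ across an empty side, at most $1$ across a single side, and nothing across a double side. Its final charge is at most
\begin{equation}\label{eq:six}
30-8d+2u_1+5u_2\le30-8d+\tfrac52s .
\end{equation}
If $d=5$, then $s\le4$ by Lemma~\ref{lem:load}. If $d\ge6$, then $s\le\lfloor5d/4\rfloor$ by Lemma~\ref{lem:sides}. In both cases \eqref{eq:six} is at most zero. Its left side is also at most zero when $d=4$ and $s\le1$.

It remains to consider $d=4$ with $s\in\{2,3\}$. Here $x(\{q\})=s-1$, and Lemma~\ref{lem:load} applies to $q$ together with one adjacent triangle. A triangle that sends across $e$ has a weighted side other than $e$, so attaching it to $q$ raises the load.

If $s=3$, then $q$ therefore receives nothing and keeps its charge $-2$.

If $s=2$, then $q$ starts with $-6$. A triangle that sends it $3$ may raise the load by only $1$. By Observation~\ref{obs:inc}, this triangle has type $200$ and shares its double side with $q$. There is at most one such triangle, and it shares just one further side with $q$. So $q$ receives $3$ across at most one side, and at most $6$ in total. Now apply~\eqref{eq:total}.
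\end{proof}

\section{The Upper Bound for Seven Swaps}\label{sec:seven}
Let $k=7$, take $c=5/2$, and multiply all charges by $8$. A face starts with $4s-10d+28$. For triangles with $s=0,1,2$ this is $-2,2,6$. Lemma~\ref{lem:load} now applies to patches of up to four triangles, to a quadrilateral with up to two triangles, and to a pentagon with one triangle.

Call a heavy triangle \emph{saturated} if it lies in a patch of load $2$ consisting of at most two heavy triangles. Every triangle with $s=2$ is saturated. By Observation~\ref{obs:inc}, a triangle of type $100$ is saturated if a heavy triangle lies across one of its empty sides, or if a triangle of type $110$ lies across its single side. We use four rules.
\begin{enumerate}
\item[(T1)] A triangle of type $100$ sends charge across each empty side that does not have a heavy triangle across it. The amount is $2$ if the sender is saturated and $1$ otherwise.
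\item[(T2)] A triangle of type $110$ sends $2$ across each side.
\item[(T3)] A triangle of type $200$ sends $3$ across each empty side.
\item[(T4)] A light triangle that receives $3$ across one side sends $1/2$ across each of its other two sides.
\end{enumerate}

\subsection{Triangles}
\begin{lemma}\label{lem:light}
Let $z$ be a light triangle.
\begin{enumerate}
\item[(a)] At most two sides of $z$ have heavy triangles across them.
\item[(b)] If a saturated triangle lies across one side of $z$, then no other side has a heavy triangle across it.
\item[(c)] If $z$ receives charge by \textup{(T4)}, then no side of $z$ has a heavy triangle across it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with $\{z\}$, which has load $0$, and attach its heavy neighbours one at a time. Each has a weighted side, which is not a side of $z$. So a neighbour that shares $t$ sides with $z$ raises the load by at least $t$. The patch has at most four triangles, so these values of $t$ sum to at most $2$.

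(b) Take a patch of at most two heavy triangles that has load $2$ and contains the saturated triangle. Attach $z$ to it. Suppose that a heavy triangle $h$ lies across another side of $z$. If $h$ is in the patch, then attaching $z$ has raised the load. Otherwise, attaching $h$ next raises it. Both contradict Lemma~\ref{lem:load}.

(c) The sender $z'$ is adjacent to a triangle $g$ of type $200$. Start with $\{g\}$, which has load $2$, and attach $z'$ and then $z$. If $z$ is adjacent to $g$, the load has risen. If $z$ is adjacent to another heavy triangle, attaching that triangle raises the load. Again Lemma~\ref{lem:load} is contradicted.
\end{proof}

\begin{lemma}\label{lem:seventri}
No triangle ends with positive charge.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:light}(c), heavy triangles receive nothing by (T4). A triangle with $s=2$ sends $6$, and it receives nothing by Lemma~\ref{lem:tri}(a).

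A triangle of type $100$ can receive only $2$, across its single side, from a triangle of type $110$. In that case it is saturated and sends $4$, by Lemma~\ref{lem:tri}(c). Otherwise it receives nothing. It then either sends at least $1$ across both empty sides, or is saturated and sends $2$ across one of them.

Finally, let $z$ be light, and apply Lemma~\ref{lem:light}. If $z$ has no heavy neighbour, it receives at most $3/2$. If it has a saturated neighbour, it receives $2$, or it receives $3$ and sends $1$. In the remaining case it receives $1$ across each of at most two sides.
\end{proof}

\subsection{Long Faces}
\begin{lemma}\label{lem:sevenlong}
No long face ends with positive charge.
\end{lemma}

\begin{proof}
A long face $q$ receives at most $3$ across an empty side, at most $2$ across a single side, and nothing across a double side. Its final charge is therefore at most
\begin{equation}\label{eq:seven}
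28-7d+3u_1+5u_2\le28-7d+3s .
\end{equation}
A light sender gives $1/2$ per side, and only a triangle of type $200$ gives more than $2$ across a side. A heavy triangle that sends across $e$ has a weighted side other than $e$. Attaching it along $e$ to a patch containing $q$ therefore raises the load.

\medskip\noindent\emph{Case 1: $d=4$.} The initial charge is $4s-12$, and $x(\{q\})=s-1$. If $s=0$, use \eqref{eq:seven}.

Let $s=1$. We are done unless some side brings $3$, from a triangle $f$ of type $200$. The double side of $f$ is not a side of $q$, so attaching $f$ raises the load to at least $2$. Hence $f$ shares only one side with $q$, and no other heavy triangle sends to $q$. Thus $q$ receives at most $3+3/2<8$.

For $s\ge2$, first consider a light sender $z$. It is adjacent to a triangle $g$ of type $200$. Attaching $z$ and then $g$ to $q$ raises the load by at least $1$. It raises it by at least $2$ unless the double side of $g$ is a side of $q$.

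If $s=3$, the load is already $2$. So $q$ has no senders of either kind, and it keeps its charge $0$.

If $s=2$, the load is $1$. At most one heavy triangle sends to $q$, and attaching it raises the load by exactly $1$. Suppose that $q$ has no double side. Then there is no light sender, and the heavy sender is not of type $200$, so $q$ receives at most $2\cdot2=4$. Suppose instead that $q$ has a double side, so that its other sides are empty. A heavy triangle on two of these empty sides would raise the load by at least $2$. So $q$ receives at most $3+2\cdot\frac12=4$.

\medskip\noindent\emph{Case 2: $d=5$.} The initial charge is $4s-22$, and $x(\{q\})=s-2$. If $s\le2$, use \eqref{eq:seven}. If $s=4$, there is no heavy sender, and $q$ receives at most $5/2<6$.

Let $s=3$. We are done unless some side brings $3$. The sender may raise the load by only $1$, so it shares its double side with $q$. As $q$ has only one double side, there is only one such sender, and it sends across only one side. Hence $q$ receives at most $3+3\cdot2<10$.

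\medskip\noindent\emph{Case 3: $d\ge6$.} We have $s\le5$ if $d=6$, by Lemma~\ref{lem:load}. We have $s\le\lfloor6d/5\rfloor$ if $d\ge7$, by Lemma~\ref{lem:sides}. So \eqref{eq:seven} is negative for $d\ge8$. For $d\in\{6,7\}$, its left side is positive only when
\[
(d,u_1,u_2)\in\{(6,5,0),\ (7,6,1),\ (7,4,2)\},
\]
and then it is at most $2$. It suffices to find a single side that brings no charge, since this improves the bound by $2$. Only a triangle of type $110$ sends across a single side.

If $d=6$, take three consecutive single sides. If all three bring charge, then two distinct triangles of type $110$ share a vertex. They share no weighted side, by Lemma~\ref{lem:tri}(a). So at most five vertices carry two faces and weight $4$, contrary to Lemma~\ref{lem:map}(iii).

If $d=7$, then $q$ has a double side and at most one empty side. No two double sides are consecutive, by Lemma~\ref{lem:sides}. Hence some single side $e$ is next to a double side $e'$. A triangle of type $110$ on $e$, together with $e'$, would give one face and weight $4$ on at most four vertices. This also contradicts Lemma~\ref{lem:map}(iii).
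\end{proof}

Lemmas~\ref{lem:seventri} and~\ref{lem:sevenlong}, with \eqref{eq:total}, give $|B|\le\frac52(n-2)$ for $k=7$. This completes the three upper bounds.

\section{Matching Lower Bounds}\label{sec:lower}
Each example is a periodic triangulation $T$ of the plane in which some edges are \emph{marked}. Its \emph{items} are its faces and its marked edges. We verify the following condition.
\begin{equation}\label{eq:cond}
\text{Every set $U$ of at most $k-1$ vertices spans at most $|U|$ items.}
\end{equation}
Let $R$ consist of the vertices in a large disk, and let $B$ consist of the items that they span. Join each item to its vertices. This graph is planar, and it is $k$-expanding by Observation~\ref{obs}. As the disk grows, $|B|/|R|$ tends to the number of items per vertex of $T$. That number is therefore a lower bound for $c_k$.

\subsection{Five Swaps}
\begin{lemma}\label{lem:lowfive}
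$c_5\ge16/5$.
\end{lemma}

\begin{proof}
Start with the trihexagonal tiling, in which each edge separates a triangle from a hexagon. Call its vertices \emph{corners}. Subdivide every edge at its \emph{midpoint}, and mark both halves. In each triangle, join the three midpoints to one another. In each hexagon, add a \emph{centre} joined to all twelve boundary vertices. One period has $3+6+1=10$ vertices, $8+12=20$ faces and $12$ marked edges. So there are $16/5$ items per vertex.

The graph $T$ contains no $K_4$. Indeed, the corners form an independent set, as do the centres, so a $K_4$ would contain two adjacent midpoints. These lie on different hexagons. Their only common neighbours are a corner and the midpoint opposite to it in their triangle, and those two are not adjacent.

There are three kinds of faces: \emph{inner} faces on three midpoints, \emph{corner} faces with two marked sides, and \emph{spoke} faces, which contain a centre and have one marked side. Two adjacent faces form one of three configurations: an inner face and a corner face; a corner face and a spoke face that share a marked edge; or two spoke faces. Each configuration contains exactly two marked edges.

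Let $1\le|U|\le4$. The marked edges form a graph of girth six, so $U$ spans at most $|U|-1$ of them. This proves \eqref{eq:cond} if $U$ spans at most one face. Otherwise $|U|=4$, and $U$ spans two adjacent faces. Since there is no $K_4$, it spans no further face or edge. It therefore spans exactly four items.
\end{proof}

\subsection{Six and Seven Swaps}
For these two cases, $T$ is the triangular lattice. A \emph{lattice polygon} will mean a union of $j\ge1$ faces that is bounded by a cycle and has no interior vertex. It has $j+2$ vertices.

\begin{lemma}\label{lem:blocks}
Let $k\in\{6,7\}$, and mark some edges of the triangular lattice. Suppose that each lattice polygon with at most $k-1$ vertices contains at most two marked edges, and that those with two marked edges have more than $k/2$ vertices. Then \eqref{eq:cond} holds.
\end{lemma}

\begin{proof}
We may assume that $T[U]$ is connected. A cycle that encloses a vertex $v$ has a vertex on each of the six lattice rays from $v$. If $T[U]$ contains such a cycle, then $|U|=6$, and $U$ consists of the six neighbours of $v$. In that case $U$ spans no face and only six edges, as required.

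Otherwise, each block of $T[U]$ is an edge or a lattice polygon. For a block with $t$ vertices, define its \emph{excess} to be its number of items minus $t-1$. The number of items spanned by $U$ is $|U|-1$ plus the total excess.

An edge has excess at most $0$, and a polygon with $m$ marked edges has excess $m-1$. So a block has positive excess only if it is a polygon with two marked edges, and then its excess is $1$. Two such blocks share at most one vertex, so together they would have at least $k$ vertices. Hence the total excess is at most $1$.
\end{proof}

\begin{lemma}\label{lem:lowsix}
$c_6\ge11/4$.
\end{lemma}

\begin{proof}
Write the vertex set as a lattice $\Lambda$, and call the points of $2\Lambda$ \emph{centres}. At each centre, mark the three edges in the directions $0^\circ$, $120^\circ$ and $240^\circ$. One period has $4$ vertices, $8$ faces and $3$ marked edges. So there are $11/4$ items per vertex.

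A face has one marked side if it contains a centre, and none otherwise. Thus a polygon with one or two faces contains at most one or two marked edges, respectively.

A polygon with three faces is a fan around a vertex $v$. If $v$ is a centre, the fan contains exactly two marked edges. If it is not, then two opposite faces at $v$ contain no centre, and the fan includes one of them. So again it contains at most two marked edges. Lemma~\ref{lem:blocks} applies.
\end{proof}

\begin{lemma}\label{lem:lowseven}
$c_7\ge5/2$.
\end{lemma}

\begin{proof}
Draw $T$ as the square grid with every square cut by its diagonal of positive slope. Colour the squares as on a chessboard, and mark the diagonals of the black squares. Per vertex there are two faces and half a marked edge, that is, $5/2$ items.

The number of marked edges in a lattice polygon is the number of black squares from which it contains a face. Faces in different black squares are not adjacent. So a polygon with two marked edges has at least three faces, and hence at least five vertices.

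A polygon with three marked edges and at most four faces would contain a white face adjacent to three black ones. This is impossible, because each white face is adjacent to the other half of its square. Lemma~\ref{lem:blocks} applies.
\end{proof}

Lemmas~\ref{lem:lowfive}, \ref{lem:lowsix} and~\ref{lem:lowseven} match the upper bounds of Sections~\ref{sec:five}--\ref{sec:seven}. This completes the proof of Theorem~\ref{thm:main}, and with it the proof of Theorem~\ref{thm:ls}.

\section{Concluding Remarks}
The constants in the local Hall theorem for planar graphs are now known for $3\le k\le7$. They are
\[
8,\quad 4,\quad \tfrac{16}5,\quad \tfrac{11}4,\quad \tfrac52 .
\]
In particular, six is the least number of swaps for which every local optimum of the problems above is within a factor $3$ of optimal, for set cover, dominating set and independent set with disks.

We have not determined $c_k$ for $k\ge8$, where our results give only $c_k\le5/2$. The tools of Section~\ref{sec:tools} extend to these values. However, a set of seven vertices can contain a vertex of degree six together with all its neighbours. The degree distribution forced by Euler's formula should therefore play a larger part from $k=8$ on. It would be interesting to find the least $k$ for which $c_k\le2$.

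\end{document}
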